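\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\title{Isometries and primitive representations of quadratic lattices over dyadic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\bX}{\bar X}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb F}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{quote}
{\bf\footnotesize In [B1] Beli gave a criterion, in terms of good BONGs, for two lattices over a dyadic local field to be isometric. An isometry is a primitive representation of codimension zero. We give a criterion for primitive representations of every codimension, for arbitrary lattices over any complete discrete valuation ring. The representation may also be prescribed on a sublattice, which gives an integral Witt theorem. Over a dyadic local field the criterion reduces to two ordinary representations between lattices with explicit good BONGs. This reduction holds in all codimensions except $1$ (except $1,2,3,4$ if the residue field has two elements), and each exception is necessary.}
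\end{quote}

\section{Introduction}

We start with the notation and with the results that we extend. Unless otherwise stated, $F$ is any field complete for a discrete valuation $\ord$, with valuation ring $\oo$, maximal ideal $\p=\pi\oo$ and residue field $k$. The case of main interest is that of a dyadic local field, i.e.\ a finite extension of $\mathbb Q_2$. In that case $e=\ord 2$.

A {\em lattice} is a free $\oo$-module $L$ of finite rank with a quadratic form $Q:L\to F$, possibly degenerate. We put $x\cdot y=Q(x+y)-Q(x)-Q(y)$ and $\bar L=L/\pi L$, and we write $L^-$ for $L$ with the form $-Q$. Let $M,N$ be lattices of ranks $m,n$. A {\em representation} $N\to M$ is a linear map preserving $Q$. It is {\em primitive} if it induces an injection $\bar N\to\bar M$. We write $N\to M$, resp.\ $N\to^*M$, if such a map exists, and we call $m-n$ the codimension. In codimension $0$ a primitive representation is the same thing as an isometry.

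Over dyadic local fields the isometry problem was solved by O'Meara [OM, 93:28]. Beli recast the solution in terms of good bases of norm generators (BONGs), for which we refer to [B1, \S1]. Let $M\cong{\prec a_1,\ldots,a_n\succ}$ and $N\cong{\prec b_1,\ldots,b_n\succ}$ relative to good BONGs, with $FM\cong FN$. Let $\alpha_i$ be the invariants of [B1, Definition 1] and let $d$ be the order of the relative quadratic defect. Then [B1, Theorem 3.1] states that $M\cong N$ iff the following hold: $\ord a_i=\ord b_i$; $\alpha_i(M)=\alpha_i(N)$; $d(a_1\cdots a_ib_1\cdots b_i)\geq\alpha_i$; and the space $[a_1,\ldots,a_i]$ represents $[b_1,\ldots,b_{i-1}]$ whenever $\alpha_{i-1}+\alpha_i>2e$.

There are three classical ways to go further.

The first is to decide whether $N\to M$. After the work of O'Meara [OM1] and Riehm [R], this was done for all dyadic local fields by Beli [B2, Theorem 2.1].

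The second is to decide whether $N\to^*M$. This is Problem 5 in the introduction of [B2], where it is listed as largely open. There are results for unimodular $M$, due to Nikulin [N] and James [J1], and results on primitively universal lattices when $2$ is a unit or a prime [EG], [OY]. We know of no earlier criterion for arbitrary lattices, even over $\mathbb Z_2$.

The third is to decide whether an isometry between sublattices extends. For single vectors this was studied by James [J] and Trojan [T]. Over general dyadic fields, modular lattices were treated by Hsia [H] and Morin-Strom [MS].

Our main result, Theorem 3.1, solves the second problem with no hypothesis on $M$, $N$ or $k$. Corollary 3.5 solves the third. In \S4 we return to BONGs and determine exactly the codimensions in which the criterion reduces to [B2]. The proofs use neither classification theorem, nor the results of [B2].

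We use the familiar device of viewing a representation as a totally isotropic graph in $M\perp N^-$, and we study this lattice through a canonical filtration. The idea of the filtration comes from the optimal bases of Gross and Keating [GK]; compare the lattices $\mathcal L_s$ of Ikeda and Katsurada [IK, Lemma 1.3]. The corrections in the proof of Lemma 2.4 are modelled on Eichler transformations.

We will need some standard facts on quadratic spaces over $k$. A subspace or submodule is {\em totally isotropic} if $Q$ vanishes on it. The {\em radical} of $V$ is $\rad V=\{x\mid Q(x)=0,\ x\cdot V=0\}$, and $V$ is {\em regular} if $\rad V=0$. (In characteristic $2$ the bilinear form may still be degenerate.)

Let $S$ be totally isotropic in a regular space $V$. Then $V\to S^*$ is onto, any basis of $S$ extends to a family of mutually orthogonal hyperbolic pairs, and $S^\perp/S$ is regular. If $S,S'$ are maximal totally isotropic, then $S\cap S'^\perp=S\cap S'=S'\cap S^\perp$. Hence $S/(S\cap S')$ and $S'/(S\cap S')$ are dual to each other, and $\dim S=\dim S'$ is the Witt index of $V$. If $\dim V=2\dim S$ we call $S$ a {\em Lagrangian}. The Lagrangians fall into two families, $S$ and $S'$ being in the same family iff $\dim S/(S\cap S')$ is even [C, Chapter III].

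Finally, a vector space is never the union of two proper subspaces, nor of three if $|k|>2$.

\section{The invariants $w_r$}

Let $X$ be a lattice.

\begin{definition}
We put $X(r)=X$ for all $r\in\mathbb Z$ with $Q(X)\subseteq\p^r$, and we continue by
$$X(r+1)=\{x\in X(r)\mid Q(x)\in\p^{r+1},\ x\cdot X(r)\subseteq\p^{r+1}\}.$$
We denote by $\bX(r)$ the image of $X(r)$ in $\bX$, and we put
$$V_r=X(r)/X(r+1),\qquad G_r=\bX(r)/\bX(r+1).$$
\end{definition}

The form $\pi^{-r}Q$ induces a quadratic form on $X(r)/\pi X(r)$, and $X(r+1)$ is the preimage of its radical. So the $X(r)$ are submodules and $V_r$ is a regular quadratic space over $k$. In particular, the filtration is computed by linear algebra over $k$.

\begin{lemma}
(i) We have $\pi X\cap X(r)=\pi X(r-2)$. Multiplication by $\pi$ embeds $V_{r-2}$ isometrically in $V_r$, and $V_r/\pi V_{r-2}=G_r$.

(ii) If $x\in X(r)$ and $y\in X(s)$ then $\ord(x\cdot y)\geq(r+s)/2$.

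(iii) For $r\gg0$ the space $\bX(r)$ equals the image $\bX(\infty)$ of $\rad X$.
\end{lemma}

\pf (i) Let $x\in X(s)$. Then $\pi x\in X(s+1)$, $Q(\pi x)\in\p^{s+2}$ and $\pi x\cdot X(s+1)\subseteq\p^{s+2}$, so $\pi x\in X(s+2)$. Thus $\pi$ induces a map $V_s\to V_{s+2}$ preserving the forms. It is injective because $V_s$ is regular. So $x\in X(s)\setminus X(s+1)$ implies $\pi x\notin X(s+3)$, and all the claims follow.

(ii) Say $s\geq r$. If $s=r+2j$, then $\pi^jx,y\in X(s)$. If $s=r+2j+1$, then $\pi^jx\in X(s-1)$ and $y\in X(s)$. In both cases $\pi^jx\cdot y\in\p^s$.

(iii) By induction $\rad X\subseteq X(r)$, and by (ii) $\bigcap X(r)=\rad X$. Chevalley's lemma states that, over a complete noetherian local ring, a decreasing sequence of submodules of a finitely generated module with zero intersection tends to zero. Applied to $X/\rad X$, it gives $X(r)\subseteq\rad X+\pi X$ for $r\gg0$. \qed

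\begin{definition}
Let $i_r$ be the Witt index of $V_r$. We put
$$w_r=i_{r-1}+i_{r-2},\qquad h_r=i_r-i_{r-2}=w_{r+1}-w_r.$$
We also put $C_r=S^\perp/S$, where $S$ is a maximal totally isotropic subspace of $\pi V_{r-2}$ and $S^\perp$ is taken in $V_r$.
\end{definition}

Note that $w_r=0$ for $r\ll0$.

\begin{lemma}
The space $C_r$ is regular, of Witt index $h_r$. The natural map $C_r\to G_r$ is onto, and its kernel is anisotropic of dimension $\dim V_{r-2}-2i_{r-2}$. Up to isometry, $C_r$ together with this map does not depend on $S$.
\end{lemma}

\pf The totally isotropic subspaces of $C_r$ correspond to those of $V_r$ containing $S$, which gives the Witt index. Since $\pi V_{r-2}\to S^*$ is onto, we have $S^\perp+\pi V_{r-2}=V_r$, so the map is onto. Its kernel is $(S^\perp\cap\pi V_{r-2})/S$, which is anisotropic because $S$ is maximal.

Let $S'$ be another choice. By the duality between $S/(S\cap S')$ and $S'/(S\cap S')$, the space $(S^\perp\cap S'^\perp)/(S\cap S')$ maps isometrically onto both $S^\perp/S$ and $S'^\perp/S'$. These maps are compatible with the maps to $G_r$. \qed

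\begin{definition}
A subspace of $G_r$ is {\em admissible} if it is the image of a maximal totally isotropic subspace of $C_r$. For $l\in\{1,2\}$, an {\em $(r,l)$-subspace} is a subspace $\Theta$, with $\bX(r+l)\subseteq\Theta\subseteq\bX(r)$, such that the image of $\Theta\cap\bX(s)$ in $G_s$ is admissible for $r\leq s<r+l$.
\end{definition}

By Lemma 2.2, totally isotropic subspaces of $C_r$ inject into $G_r$. So admissible subspaces have dimension $h_r$, and $h_r=0$ for all but finitely many $r$.

For a submodule $T\subseteq X$ we denote by $\bar T$ its image in $\bX$. The next two lemmas give an upper bound for $\bar T$, when $T$ is totally isotropic, and a way of constructing such $T$.

\begin{lemma}
If $T\subseteq X$ is totally isotropic, then for every $r$ there is an $(r,2)$-subspace $\Theta$ with $\dim(\bar T+\Theta)/\Theta\leq w_r$.
\end{lemma}

\pf Let $T(s)=T\cap X(s)$, let $T_s$ be its image in $V_s$ and let $t_s=\dim T_s$. By Lemma 2.1(i), $\pi T\cap T(r+2)=\pi T(r)$. Hence the dimension of $T/(T(r+2)+\pi T)$ is the length of $T/T(r+2)$ minus the length of $T/T(r)$. This is $t_r+t_{r+1}$. So the image of $\bar T$ in $\bX/\bX(r+2)$ has dimension at most $t_r+t_{r+1}$.

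Let $s\in\{r,r+1\}$. Choose a maximal totally isotropic $S\subseteq\pi V_{s-2}$ containing $T_s\cap\pi V_{s-2}$. Since $T_s$ is orthogonal to $T_s\cap S$, the codimension of $T_s\cap S^\perp$ in $T_s$ is at most $i_{s-2}-\dim(T_s\cap S)$. So a complement $E_s$ of $T_s\cap S$ in $T_s\cap S^\perp$ has dimension at least $t_s-i_{s-2}$. It embeds in $C_s$ as a totally isotropic subspace, and therefore it embeds in an admissible subspace of $G_s$.

Lift bases of $E_r$ and $E_{r+1}$ to $T(r)$ and $T(r+1)$. Their images in $\bar T$ are independent modulo $\bX(r+2)$, and they lie in some $(r,2)$-subspace $\Theta$. Then
$$\dim(\bar T+\Theta)/\Theta\leq t_r+t_{r+1}-\dim E_r-\dim E_{r+1}\leq i_{r-2}+i_{r-1}=w_r.$$
\qed

A {\em list of level $r$} is a family of $h_r$ vectors of $\bX(r)$ whose classes form a basis of an admissible subspace of $G_r$. A {\em modified list} is obtained from a list by replacing at most one vector with an arbitrary element of $\bX(r+2)$.

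\begin{lemma}
Suppose that a modified list is given for every level. Then there is a totally isotropic $T\subseteq X$ such that $\bar T$ is spanned by these lists and $\bX(\infty)$.
\end{lemma}

\pf Let $z_1,z_2,\ldots$ be the vectors of the original lists, with levels $r_1\leq r_2\leq\cdots$. We number them so that a vector which is to be replaced comes last in its level.

1. We construct mutually orthogonal pairs $f_i,g_i\in X(r_i)$ with
$$Q(f_i)=Q(g_i)=0,\qquad f_i\cdot g_i=\pi^{r_i},\qquad z_i-\bar f_i\in\bX(r_i+1).$$
Suppose that some pairs, of levels at most $r$, have been constructed. The projection of $x\in X(r)$ on their orthogonal complement is
$$x'=x-\sum_i\pi^{-r_i}\big((x\cdot g_i)f_i+(x\cdot f_i)g_i\big).$$
By Lemma 2.1(ii), the coefficients of $f_i$ and $g_i$ have order at least $(r-r_i)/2$. So $x'\in X(r)$, and $x'\equiv x\pmod{\pi X}$ if all $r_i<r$.

Let $H\subseteq V_r$ be the hyperbolic space spanned by the classes of $\pi^{(r-r_i)/2}f_i$ and $\pi^{(r-r_i)/2}g_i$ with $r_i\equiv r\pmod2$. If the class of $x$ is orthogonal to $H$, then all these orders are greater than $(r-r_i)/2$. In that case $x'\equiv x\pmod{X(r+1)}$.

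Now suppose that exactly the pairs of levels less than $r$ have been constructed. Then $H\subseteq\pi V_{r-2}$ and $\dim H=2(h_{r-2}+h_{r-4}+\cdots)=2i_{r-2}$, so $H^\perp$ can be identified with $C_r$. Thus the classes in $G_r$ of the $z_i$ of level $r$ lift to a basis of a totally isotropic subspace of $H^\perp$. We extend this basis to orthogonal hyperbolic pairs in $H^\perp$, and we lift these pairs one at a time.

By the above, such a pair is represented by some $x,y\in X(r)$ orthogonal to all the earlier pairs. By Hensel's lemma, $f=x+\lambda y$ satisfies $Q(f)=0$ for some $\lambda\in\p$. We rescale $y$ so that $f\cdot y=\pi^r$, and we put $g=y-\pi^{-r}Q(y)f$.

2. Let $z_i'$ be the vectors of the modified lists. By descending induction on $i$ we find vectors $t_j\in X(r_j)$, for $j\geq i$, with $\bar t_j=z_j'$, which span a totally isotropic module orthogonal to the first $i-1$ pairs. Suppose that this has been done for $i+1$.

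If $z_i$ is not replaced, let $\eta=1$ and choose $v\in X(r_i+1)$ with $\bar f_i+\bar v=z_i'$. If it is replaced, let $\eta=\pi$ and choose $v\in X(r_i+2)$ with $\bar v=z_i'$. After projecting as in step 1, we may assume that $v$ is orthogonal to the first $i$ pairs. We put
$$t_i=\eta f_i+v-\eta^{-1}\pi^{-r_i}Q(v)g_i,$$
and for $j>i$ we replace $t_j$ by $t_j-\eta^{-1}\pi^{-r_i}(v\cdot t_j)g_i$. The new vectors are isotropic and mutually orthogonal.

The coefficient of $g_i$ in $t_i$ lies in $\p$. In the new $t_j$ it has order at least $(r_j-r_i+1)/2$ if $\eta=1$. It has order at least $(r_j-r_i)/2$ if $\eta=\pi$, and in this case $r_j>r_i$. So we still have $t_j\in X(r_j)$ and $\bar t_j=z_j'$.

Finally we take $T=\rad X+\sum\oo t_j$. \qed

\section{Main theorem}

Let $M,N$ be lattices of ranks $m,n$, and let $X$ be any submodule of $M\perp N^-$. We look for representations $N\to M$ whose graph lies in $X$. The choice $X=M\perp N^-$ imposes no condition. Other choices impose linear conditions or congruences.

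Let $\phi_1:\bX\to\bar N$ and $\phi_2:\bX\to\bar M$ be induced by the projections, and put $n_1=n_2=n$. The following definition makes sense for any lattice $X$, any linear maps $\phi_1,\phi_2$ on $\bX$ and any integers $n_1,n_2$.

\begin{definition}
For $j=1,2$ we put
$$\eps_j(r)=w_r+\dim\phi_j\bX(r)-n_j.$$
We call $r$ {\em critical} if $\eps_1(r)=\eps_2(r)=0$. A subspace $\Theta\subseteq\bX(r)$ is {\em $r$-large} if $w_r+\dim\phi_j\Theta\geq n_j$ for $j=1,2$. We denote by $A_j(r)$ the kernel of
$$C_r\to G_r\to\phi_j\bX(r)/\phi_j\bX(r+1).$$
\end{definition}

\begin{theorem}
There is a primitive representation $N\to M$ whose graph lies in $X$ iff the following conditions hold for every $r\in\mathbb Z$.

(i) $\eps_1(r)\geq0$.

(ii) $\eps_2(r)\geq0$.

(iii) If $r$ or $r+1$ is critical, then there is an $r$-large $(r,2)$-subspace.

\noindent If $|k|\geq4$, then (iii) can be replaced by:

(iii$'$) If $r$ is critical and $A_1(r),A_2(r)$ are Lagrangians of $C_r$, then they belong to the same family.

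\noindent There is a representation $N\to M$, not necessarily primitive, whose graph lies in $X$ iff (i) holds for every $r$.
\end{theorem}

Only finitely many $r$ have to be checked, since $\eps_j(r)$ is eventually constant in both directions and (iii) follows from (i) and (ii) when $G_r=G_{r+1}=0$.

\medskip
\pf Consider the statement
$$(*)\quad\text{there is a totally isotropic }T\subseteq X\text{ with }\dim\phi_j\bar T\geq n_j\text{ for }j=1,2.$$
The graph of a primitive representation is such a $T$. Conversely, assume $(*)$. Let $W\subseteq\bar T$ be a subspace of dimension less than $n$ on which $\phi_1$ and $\phi_2$ are injective. The two subspaces $W+(\bar T\cap\ker\phi_j)$ of $\bar T$ are proper, so we can enlarge $W$ by a vector outside both. In this way we reach $\dim W=n$.

Lift a basis of $W$ to $T$. The projections of these vectors form a basis of $N$, so the vectors span the graph of a linear map $N\to M$. This map preserves $Q$ because $T$ is totally isotropic. It is primitive because $\phi_2$ is injective on $W$.

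In the same way, a representation with graph in $X$ exists iff $(*)$ holds with $n_1=n$ and $n_2=-1$. For these values (ii) is trivial and no $r$ is critical. So the theorem follows from Lemma 3.4 below. \qed

We first prove two lemmas over the residue field.

\begin{lemma}
Let $C$ be a regular space of Witt index $h$, let $A_1,A_2$ be subspaces of codimensions $q_1,q_2$, and let $p_j\leq\min\{h,q_j\}$ be integers. For a maximal totally isotropic subspace $S$ put $\rho_j(S)=\dim(S+A_j)/A_j$.

(i) If $p_1+p_2<\min\{2h,q_1+q_2\}$, then there is an $S$ with $\rho_j(S)\geq p_j$ for $j=1,2$.

(ii) If $|k|\geq4$, then there is such an $S$, except precisely when $p_1=p_2=h$ and $A_1,A_2$ are Lagrangians from different families.
\end{lemma}

\pf For $v\notin S^\perp$ choose $c\in S$ with $c\cdot v=1$ and put
$$S^v=(S\cap v^\perp)+k(v-Q(v)c).$$
This is again a maximal totally isotropic subspace. Let $P_j=(S\cap A_j)^\perp$ and $H_j=S+A_j$. They have codimensions $h-\rho_j(S)$ and $q_j-\rho_j(S)$.

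If $v\notin P_j$, then $S\cap v^\perp$ has the same image in $C/A_j$ as $S$. If $v\notin H_j$, then $v-Q(v)c$ is outside the image of $S$. Hence
\begin{equation}
\rho_j(S^v)\geq\rho_j(S)-1+[v\notin P_j]+[v\notin H_j],
\end{equation}
where a bracket is $1$ if the statement in it is true and $0$ otherwise.

In particular, if $\rho_j(S)<\min\{h,q_j\}$, we can take $v\notin P_j\cup H_j$. This raises $\rho_j$ by $1$ and lowers the other rank by at most $1$. We call this an {\em exchange}.

(i) Choose $S$ with $\rho_1+\rho_2$ maximal. If $\rho_1+\rho_2\geq p_1+p_2$, then exchanges lead to the required subspace. Suppose that $\rho_1+\rho_2<p_1+p_2$ and, say, $\rho_2<p_2$. Then $P_2$ and $H_2$ are proper, and
$$\codim P_1+\codim P_2\geq2,\qquad\codim H_1+\codim H_2\geq2.$$
If $P_1=H_1=C$, we make an exchange raising $\rho_2$. By maximality it lowers $\rho_1$, and then all four subspaces are proper. So we may assume that either all four are proper, or three are proper and one of these has codimension at least $2$.

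In both cases some $v$ lies outside three of the four subspaces. This is clear if $|k|>2$, so let $k=\FF_2$. In the first case the four subspaces have at most $2|C|$ elements, counted with multiplicity, and all contain $0$. So some vector lies in at most one of them. In the second case two of the subspaces cover at most $\frac34|C|$ vectors, and the one of codimension at least $2$ adds fewer than $\frac14|C|$.

This $v$ is outside some $P_j$, so $S^v$ is defined. By (1) it contradicts the maximality of $\rho_1+\rho_2$.

(ii) We may assume that $h\geq1$. Suppose first that $A_1,A_2$ are Lagrangians. By (i) we only need to consider $p_1=p_2=h$, and also by (i) there is an $S$ with $\rho_1+\rho_2\geq2h-1$. But for every $S$ the sum $\rho_1+\rho_2$ is even iff $A_1,A_2$ are in the same family. This settles the case.

Suppose now that, say, $A_1$ is not a Lagrangian. Replace each $A_j$ by a subspace of codimension $h$ which contains it or is contained in it. We can do this so that $Q$ does not vanish on the new $A_1$. It is enough to find an $S$ with $\rho_1=\rho_2=h$ for the new subspaces.

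By exchanges there is an $S$ with $\rho_1=h$, that is, with $C=S\oplus A_1$. Among these choose one with $\rho_2$ maximal, and suppose that $\rho_2<h$. Then $P_2$ and $H_2$ are proper and contain $S$, so neither contains $A_1$. Let $\lambda,\mu$ be linear forms which vanish on $P_2,H_2$ respectively, but not on $A_1$.

The quartic form $Q\lambda\mu$ on $A_1$ is a nonzero polynomial. Since $|k|\geq4$, it is nonzero at some $v\in A_1$. (Either it contains a fourth power of a variable, or it has degree at most $3$ in each variable.) Now $S^v$ is the image of $S$ under the reflection in $v$, and this reflection acts trivially on $C/A_1$. So $\rho_1(S^v)=h$, while $\rho_2(S^v)>\rho_2(S)$ by (1). This is a contradiction. \qed

\begin{lemma}
Let $Y,K_1,K_2$ be subspaces of a finite-dimensional $k$-space $E$. Let $h=\codim Y$ and let $p_j\leq\min\{h,\codim K_j\}$. Then $Y$ has a complement $Z$ with $\dim(Z+K_j)/K_j\geq p_j$ for $j=1,2$, unless we are in the following {\em exceptional case}: $k=\FF_2$, $p_1=p_2=h$ and
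$$K_1=Y_0+k(c+y),\qquad K_2=Y_0+kc,$$
where $Y_0$ is a hyperplane of $Y$, $y\in Y\setminus Y_0$ and $c\in E\setminus Y$.
\end{lemma}

\pf Write $\rho_j(Z)=\dim(Z+K_j)/K_j$. For $y\in Y$ and $\lambda\in Z^*$, the space $\{z+\lambda(z)y\mid z\in Z\}$ is another complement of $Y$. Passing to it changes each $\rho_j$ by at most $1$. If $\rho_j<p_j$, then $Y\not\subseteq Z+K_j$ and $Z\cap K_j\neq0$. In that case the change raises $\rho_j$ whenever $y\notin Z+K_j$ and $\lambda(Z\cap K_j)\neq0$.

Suppose that no complement has the required property. By the above there are complements with $\rho_1\geq p_1$. Among them choose $Z$ with $\rho_2$ maximal. Then $\rho_2<p_2$. Hence $\rho_1=p_1$, and every change with $y\notin Z+K_2$ and $\lambda(Z\cap K_2)\neq0$ lowers $\rho_1$.

A change lowers $\rho_1$ only if there is a $z\in Z$ with $z-y\in K_1$, and every such $z$ satisfies $\lambda(z)=-1$. This must hold for all $\lambda$ not vanishing on $Z\cap K_2$. It follows that $k=\FF_2$, that $Z\cap K_2=\{0,c\}$ for some $c\neq0$, and that $z=c$. As $z$ is unique, $Z\cap K_1=0$. Therefore $p_1=\rho_1=h$ and $p_2>\rho_2=h-1$.

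Let $Y_0=Y\cap(Z+K_2)$. We have shown that $Y\setminus Y_0\subseteq c+K_1$. Since $c\notin K_1$, the set $Y\setminus Y_0$ lies in a nontrivial coset of $Y\cap K_1$ in $Y$. Counting elements, we see that $Y_0=Y\cap K_1$ and that it is a hyperplane of $Y$. By symmetry $Y\cap K_2$ is also a hyperplane of $Y$. It is contained in $Y_0$, so it equals $Y_0$. Thus $K_1\supseteq Y_0+k(c+y)$ and $K_2\supseteq Y_0+kc$. These inclusions are equalities because $\codim K_j\geq h$. \qed

\begin{lemma}
For any lattice $X$, any linear maps $\phi_1,\phi_2$ on $\bX$ and any integers $n_1,n_2$, the statement $(*)$ is equivalent to conditions (i)--(iii) of Theorem 3.1. If $|k|\geq4$, then (iii) can be replaced by (iii$'$).
\end{lemma}

\pf We apply Lemma 3.2 to $C_r$ and $A_j(r)$, whose codimension is
$$q_j=\dim\phi_j\bX(r)-\dim\phi_j\bX(r+1).$$
The $(r,1)$-subspace defined by a maximal totally isotropic $S\subseteq C_r$ is $r$-large iff, for $j=1,2$,
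\begin{equation}
\rho_j(S)\geq q_j-\eps_j(r)=h_r-\eps_j(r+1).
\end{equation}

Assume $(*)$. By Lemma 2.3 there is an $r$-large $(r,2)$-subspace $\Theta$ for every $r$. This gives (i), (ii) and (iii). Also $\Theta+\bX(r+1)$ is an $r$-large $(r,1)$-subspace. If $r$ is critical and the $A_j(r)$ are Lagrangians, then (2) gives a Lagrangian complementary to both. So (iii$'$) holds.

Conversely, assume (i), (ii) and either (iii), or (iii$'$) and $|k|\geq4$. Then there is an $r$-large $(r,1)$-subspace for every $r$. Under (iii$'$) this follows from (2) and Lemma 3.2(ii). Under (iii) it is clear if $r$ or $r+1$ is critical, and otherwise it follows from (2) and Lemma 3.2(i).

We divide $\mathbb Z$ into blocks. If $k=\FF_2$, we take $\{r,r+1\}$ as a block whenever $r$ is critical and $r+1$ is not. These pairs are disjoint. All the other blocks are singletons, and so are all blocks if $k\neq\FF_2$. For each block $\{r,\ldots,r+l-1\}$ we then have an $r$-large $(r,l)$-subspace $\Theta$.

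Going downwards block by block, we choose modified lists so that, at the start $r$ of each block, the span $\Sigma_r$ of $\bX(\infty)$ and the lists of levels at least $r$ is $r$-large. For $r\gg0$ we have $\Sigma_r=\bX(r)$, which is $r$-large by (i) and (ii). For $r\ll0$ we have $w_r=0$, and then Lemma 2.4 gives $(*)$. So it remains to pass from $\Sigma=\Sigma_{r+l}$ to $\Sigma_r$.

We apply Lemma 3.3 with
$$E=\Theta,\quad Y=\bX(r+l),\quad K_j=\Theta\cap(\Sigma+\ker\phi_j),\quad p_j=n_j-w_r-\dim\phi_j\Sigma.$$
Here $h=w_{r+l}-w_r$. We have $p_j\leq h$ because $\Sigma$ is $(r+l)$-large. We have $p_j\leq\codim K_j$ because $\Theta$ is $r$-large and $\Theta/K_j\cong\phi_j\Theta/\phi_j\Sigma$. Any complement $Z$ of $Y$ in $\Theta$ has a basis consisting of lists for the levels in the block. So outside the exceptional case we can take $\Sigma_r=\Sigma+Z$.

Suppose that we are in the exceptional case. Then $k=\FF_2$ and, for $j=1,2$:
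\begin{itemize}
\item[(a)] $\phi_jY=\phi_j\Sigma\oplus k\phi_jy$;
\item[(b)] the kernel of $\Theta/Y\to\phi_j\Theta/\phi_jY$ is spanned by $c$;
\item[(c)] $\eps_j(r+l)=1$, by (a) and $p_j=h$.
\end{itemize}
By (b), if $\Theta_0$ is a hyperplane of $\Theta$ containing $Y$ but not $c$, then $\phi_j\Theta_0=\phi_j\Theta$. Put $s=r+l-1$. There are two cases.

1. $c\notin\bX(s)$. Then $l=2$ and $c$ has nonzero class in $G_r$. Choose lists of levels $r$ and $r+1$ inside $\Theta$, with $c$ in the first one, and replace $c$ by $y\in\bX(r+2)$. Let $\Theta_0$ be spanned by $Y$ and the vectors of the lists other than $c$. By (a), $\phi_j\Sigma_r=\phi_j\Theta_0=\phi_j\Theta$. So $\Sigma_r$ is $r$-large.

2. $c\in\bX(s)$. By (c), $s+1$ is not critical. By the choice of the blocks, $s$ is then not critical either. Say $\eps_1(s)>0$. Let $S\subseteq C_s$ be a maximal totally isotropic subspace whose image in $G_s$ is that of $\Theta\cap\bX(s)$. By (b), $S\cap A_1(s)$ is the line corresponding to $c$, so $\rho_1(S)=h_s-1$. By (2) and (c),
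$$\codim A_1(s)=h_s-1+\eps_1(s)\geq h_s.$$
So an exchange gives a subspace $S^v$ with $S^v\cap A_1(s)=0$, where $v$ is not orthogonal to the line $S\cap A_1(s)$.

Let $\Theta'$ be spanned by $Y$, by lifts of the image of $S^v$ in $G_s$ and, if $l=2$, by a list of level $r$ contained in $\Theta$. It is an $(r,l)$-subspace. Since $S^v\supseteq S\cap v^\perp$, it contains a hyperplane $\Theta_0$ as above, so it is $r$-large. We repeat the step with $\Theta'$ in place of $\Theta$. Case 2 cannot occur again, because $S^v\cap A_1(s)=0$. So we are either outside the exceptional case or in case 1. \qed

We now obtain the integral version of Witt's extension theorem.

\begin{corollary}
Let $N_0$ be a direct summand of the module $N$, let $\sigma_0:N_0\to M$ be a representation, and let $X$ be the orthogonal complement of its graph $\Gamma$ in $M\perp N^-$.

(i) $\sigma_0$ extends to a representation $N\to M$ iff 3.1(i) holds.

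(ii) If $\sigma_0$ is primitive, then it extends to a primitive representation $N\to M$ iff 3.1(i)--(iii) hold. For $m=n$ this decides whether $\sigma_0$ extends to an isometry.
\end{corollary}

\pf The graph of an extension is totally isotropic and contains $\Gamma$, so it lies in $X$. This gives the necessity. Conversely, $\Gamma\subseteq\rad X$, so in $(*)$ we may assume that $T\supseteq\Gamma$. In the proof of Theorem 3.1 we start from $W=\bar\Gamma$, and we include a basis of $\Gamma$ among the lifts. \qed

Nothing is lost by assuming that $N_0$ is a direct summand. Indeed, a map on an arbitrary sublattice $N_0$ has a unique linear extension $N\cap FN_0\to FM$, and this extension must take values in $M$. Taking $M=N$ and $N_0$ of rank $1$, we get a criterion for two vectors of an arbitrary lattice to be equivalent under its orthogonal group.

\section{The case of dyadic local fields}

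In this section $F$ is a dyadic local field, $M$ and $N$ are nondegenerate, $m\geq n\geq1$ and $X=M\perp N^-$. Let $M\cong{\prec a_1,\ldots,a_m\succ}$ and $N\cong{\prec b_1,\ldots,b_n\succ}$ relative to good BONGs.

Put $t=\min\{\ord a_1,\ord b_1\}$, so that $Q(M),Q(N)\subseteq\p^t$. Let $N^+$ be the orthogonal sum of $m-n$ planes with the form $\pi^txy$ and of $N$. By the description of good BONGs in [B1, \S1],
$$N^+\cong{\prec\underbrace{\pi^t,-\pi^t/4,\ldots,\pi^t,-\pi^t/4}_{2(m-n)},b_1,\ldots,b_n\succ}$$
relative to a good BONG.

\begin{lemma}
Condition 3.1(ii) holds iff $M\to N^+$. It holds iff $N$ represents some primitive sublattice of $M$ of rank $n$, possibly degenerate.
\end{lemma}

\pf We use Lemma 3.4 with $n_1=-1$ and $n_2=n$. It shows that 3.1(ii) holds iff some totally isotropic $T$ has $\dim\phi_2\bar T\geq n$. As in the proof of Theorem 3.1, this means that there are a primitive sublattice $M_0\subseteq M$ of rank $n$ and a representation $\tau:M_0\to N$.

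Given these, extend $\tau$ linearly to $M$, and let $\xi_1,\ldots,\xi_{m-n}$ be coordinates on $M/M_0$. The form $Q(x)-Q(\tau x)$ takes values in $\p^t$ and vanishes on $M_0$. So it equals $\pi^t\sum\xi_i(x)\eta_i(x)$ for some linear forms $\eta_i:M\to\oo$. The maps $\tau,\xi_i,\eta_i$ define a representation $M\to N^+$.

Conversely, let $(\tau,\xi_i,\eta_i)$ be a representation $M\to N^+$. Then $\bigcap\ker\xi_i$ is a primitive sublattice of rank at least $n$ on which $\tau$ preserves $Q$. \qed

\begin{theorem}
Suppose that $m-n\neq1$ if $|k|\geq4$, and that $m-n\notin\{1,2,3,4\}$ if $|k|=2$. Then
$$N\to^*M\quad\text{iff}\quad N\to M\text{ and }M\to N^+.$$
For every $F$ and every excluded value of $m-n$ there are lattices for which this equivalence fails.
\end{theorem}

We have good BONGs for $M$, $N$ and $N^+$. So [B2, Theorem 2.1] expresses both conditions on the right in terms of the orders, the invariants $\alpha_i$, quadratic defects and representations of quadratic spaces, as in [B1].

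\medskip
\pf By Theorem 3.1 and Lemma 4.1, the conditions on the right are 3.1(i) and (ii). So they are necessary. If $m=n$, they imply that $M$ and $N$ have the same volume, so every representation $N\to M$ is an isometry. Suppose now that $m>n$.

Put $u_s=\dim V_s-2i_s$. Since $k$ is finite, $u_s\leq2$. By Lemma 2.1(i), $\dim\bX(r)=m+n-\dim V_{r-1}-\dim V_{r-2}$. Also $\dim\phi_1\bX(r)+\dim\phi_2\bX(r)\geq\dim\bX(r)$. Hence
\begin{equation}
\eps_1(r)+\eps_2(r)\geq m-n-u_{r-1}-u_{r-2}.
\end{equation}
If $m-n\geq5$, then no $r$ is critical, and 3.1(iii) is vacuous.

Let $|k|\geq4$ and $m-n\geq2$, and suppose that 3.1(iii$'$) fails at $r$. The kernel of $C_r\to G_r$ is anisotropic of dimension $u_{r-2}$, and it lies in the Lagrangian $A_1(r)$. So $u_{r-2}=0$, and (3) gives $u_{r-1}=2$. An anisotropic plane over a finite field has a nondegenerate bilinear form. Hence the bilinear forms of $V_{r-2}$ and $V_{r-1}$ are nondegenerate.

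Choose $x_i\in X(r_i)$, with $r_i<r$, whose classes form bases of all the $G_s$ with $s<r$. Let $X_1=\sum\oo x_i$, so that $X=X_1+X(r)$. For $s=r-1,r-2$, the vectors $\pi^{(s-r_i)/2}x_i$ with $r_i\equiv s\pmod2$ give a basis of $V_s$. Therefore the matrix $(\pi^{-(r_i+r_j)/2}x_i\cdot x_j)$ is invertible over $\oo[\sqrt\pi]$. It follows that, for $z=\sum\lambda_ix_i\in FX_1$,
\begin{equation}
\ord(z\cdot x_j)\geq\frac{s+r_j}2\ \text{ for all }j\quad\Longrightarrow\quad\ord\lambda_i\geq\frac{s-r_i}2\ \text{ for all }i.
\end{equation}
By Lemma 2.1(ii) and (4) with $s=r$, the orthogonal projection of $X(r)$ on $FX_1$ lies in $\pi X_1\cap X(r)$. So $X=X_1\perp X_2$ with $X_2\subseteq X(r)$. The image of $X_2$ in $V_r$ is orthogonal to $\pi V_{r-2}$, and together they span $V_r$. Since $V_{r-2}$ is hyperbolic, this image can be identified with $C_r$.

Let $J=\{x\in X\mid x\cdot X\subseteq\p^r\}$. Then $J=(J\cap X_1)\perp X_2$, and $J\cap X_1\subseteq X(r+1)$ by (4) with $s=r+1$. So $J\subseteq X(r)$ and $J$ maps onto $C_r$. But also $J=(J\cap M)\perp(J\cap N^-)$. The images of these two summands lie in $A_1(r)$ and $A_2(r)$, so they are totally isotropic. They are orthogonal to each other and they span $C_r$. Thus $Q$ vanishes on $C_r$, and so $C_r=0$. Then $A_1(r)=A_2(r)$, a contradiction.

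It remains to give the counterexamples. In each of them $n=1$, $N\to M$ and $M$ is isotropic, so that $M\to N^+$ by Lemma 4.1.

For $m-n=1$ and any $F$, take $M=\langle1,-\pi^2\rangle$ and $N=\langle4\rangle$. Suppose that $x^2-\pi^2y^2=4$ with $(x,y)$ primitive. Then $x\in\p$, so $y$ is a unit. With $z=x-\pi y-2$ the equation becomes
$$z^2+2z(\pi y+2)+4\pi y=0.$$
If $\ord z\leq e$, the first term has strictly smaller order than the others. If $\ord z>e$, the last term does. Both are impossible.

For $k=\FF_2$, let $g(u,v)=u^2+uv+v^2$. This form takes unit values on primitive vectors, and it represents $-1$. Let $N=\langle\pi^2\rangle$ and let $M_5$ be the lattice with the form
$$x^2+4\pi g(y)+4\pi^2g(z),\qquad x\in\oo,\ y,z\in\oo^2.$$
If this form takes the value $\pi^2$, then $x=\pi x'$ and $x'^2-1=-4\pi^{-1}g(y)-4g(z)$. The right side has order at least $2e-1$. Since $k=\FF_2$, the left side either has order at most $2e-2$ or lies in $4\p$. Hence $\pi^{-1}g(y)+g(z)\in\p$. This forces first $y\in\pi\oo^2$ and then $z\in\pi\oo^2$. So $M_5$ does not represent $N$ primitively.

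Choose $z_0$ with $g(z_0)=-1$. We take for $M$ a nondegenerate primitive sublattice of $M_5$, of rank $2$, $3$, $4$ or $5$, containing $(1,0,0)$ and $(0,0,z_0)$. It represents $\pi^2$ and contains the isotropic vector $(2\pi,0,z_0)$. \qed

\section{Remarks}

{\bf 1. The classical cases.} For nondegenerate lattices of the same rank $n$ over a dyadic local field, Theorem 4.2 says that $M\cong N$ iff
$$w_r+\min\{\dim\phi_1\bX(r),\dim\phi_2\bX(r)\}\geq n\quad\text{for all }r,$$
where $X=M\perp N^-$. So these inequalities are equivalent to $FM\cong FN$ together with the four conditions of [B1, Theorem 3.1]. Similarly, for this $X$, condition 3.1(i) is another answer to the problem solved in [B2].

If $2$ is a unit, let $M_{<r}$ and $N_{<r}$ be the sums of the Jordan components whose scales have order less than $r$. Then $w_r$ is the Witt index of $F(M_{<r}\perp N_{<r}^-)$, and 3.1(i) says that $FM_{<r}$ represents $FN_{<r}$. This is O'Meara's non-dyadic criterion from [OM1].

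\medskip
\noindent{\bf 2. The residue field with two elements.} The proof of Lemma 3.4 shows that for $|k|>2$ one may use $(r,1)$-subspaces in 3.1(iii). For $k=\FF_2$ two levels are really needed.

Over $\mathbb Z_2$ let $M$ have the form $x_1^2+2x_1x_2+2x_2^2+4x_1x_3$, and let $N$ have the form $40z^2$. For $X=M\perp N^-$ the spaces $V_0,\ldots,V_3$ are anisotropic lines. The lattice $X(4)$ is given by
$$x_1=4u,\qquad x_2=2z+4y,\qquad x_3=v-u-z-2y,$$
with $u,v,y,z\in\mathbb Z_2$, and on it $Q=16\big(uv+2(y^2+yz-z^2)\big)$. Thus $w_r=0$ for $r\leq4$ and $w_r=1$ for $r\geq5$. The space $\bX(4)$ is the plane with coordinates $x_3,z$, the space $\bX(5)$ is the line $x_3=z$, and $\bX(6)=0$.

So there is an $r$-large $(r,1)$-subspace for every $r$. However $4$ is critical, and the $(4,2)$-subspaces are the lines $x_3=0$ and $z=0$. Neither is $4$-large. Hence $M$ represents $40$, but not primitively.

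\medskip
\noindent{\bf 3. The small codimensions.} In the codimensions excluded from Theorem 4.2, Theorem 3.1 still gives a complete answer. Conditions (i) and (ii) are again $N\to M$ and $M\to N^+$. The remaining condition is a parity condition if $|k|\geq4$, and a finite problem on two consecutive levels over $\FF_2$ otherwise. We have not translated this last condition into the invariants of the BONGs of $M$ and $N$.

\section*{References}

\hskip 6mm [B1] C. N. Beli, A new approach to classification of integral quadratic forms over dyadic local fields, arXiv:0903.3726.

[B2] C. N. Beli, Representations of quadratic lattices over dyadic local fields, arXiv:1905.04552; announced in Electron. Res. Announc. Amer. Math. Soc. 12 (2006), 100--112.

[C] C. Chevalley, The Algebraic Theory of Spinors, Columbia University Press (1954).

[EG] A. G. Earnest and B. L. K. Gunawardana, On locally primitively universal quadratic forms, arXiv:2005.11268.

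[GK] B. H. Gross and K. Keating, On the intersection of modular correspondences, Invent. Math. 112 (1993), 225--245.

[H] J. S. Hsia, Integral equivalence of vectors over local modular lattices I, II, Pacific J. Math. 23 (1967) and 31 (1969).

[IK] T. Ikeda and H. Katsurada, On the Gross--Keating invariant of a quadratic form over a non-archimedean local field, Amer. J. Math. 140 (2018); arXiv:1504.07330.

[J] D. G. James, Integral invariants for vectors over local fields, Pacific J. Math. 15 (1965), 905--916.

[J1] D. G. James, Primitive representations by unimodular quadratic forms, J. Number Theory 44 (1993), 356--366.

[MS] K. Morin-Strom, Witt's theorem for modular lattices, Amer. J. Math. 101 (1979).

[N] V. V. Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR Izv. 14 (1980), 103--167.

[OM] O. T. O'Meara, Introduction to Quadratic Forms, Springer-Verlag, Berlin (1963).

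[OM1] O. T. O'Meara, The integral representations of quadratic forms over local fields, Amer. J. Math. 80 (1958), 843--878.

[OY] B.-K. Oh and J. Yoon, Minimal rank of primitively $n$-universal integral quadratic forms over local rings, arXiv:2412.14709.

[R] C. Riehm, On the integral representations of quadratic forms over local fields, Amer. J. Math. 86 (1964), 25--62.

[T] A. Trojan, The integral extension of isometries of quadratic forms over local fields, Canad. J. Math. 18 (1966), 920--942.

\end{document}
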